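# Cluster boundaries in diffusive clustering: the planar voter model and SLE₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the boundaries between the two opinions in the voter model on $\mathbb Z^2$, started from fair coin tosses. The configuration at time $t$ is read at resolution $\ell$, meaning that each $\ell\times\ell$ block receives its majority opinion.

We show that there is a constant $\ell_0$ such that, for every fixed odd $\ell\ge\ell_0$, the interfaces rescaled by $\sqrt t$ converge to the zero level lines of the Gaussian field that describes the density fluctuations. The same limit arises if $\ell$ grows with $\ell=o(\sqrt t)$. The limit curves are locally $\mathrm{SLE}_4$ and have dimension $3/2$.

The proof combines a smoothing estimate for the spatial coalescent, a rigidity theorem for local colourings of the free field, and an induction on scales. For the finitely many $\ell<\ell_0$, including $\ell=1$, the convergence is reduced to one crossing estimate, which remains open.

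## 1 Introduction

The planar voter model forms clusters on a whole range of length scales. Cox and Griffeath [CG] showed that at a large time $t$ the density in a box of area $t^\alpha$ is distributed as a Fisher–Wright diffusion at time $\log(1/\alpha)$. Greven, Limic and Winter [GLW] identified the genealogy behind this *diffusive clustering*, jointly in the space and time parameters. Such results describe the surroundings of a typical site. A typical site is far from any disagreement, so they leave open what the boundaries of the clusters look like.

Holmes, Mohylevskyy and Newman [HMN] asked for the limiting behaviour of voter interfaces, in analogy with the SLE limits of critical percolation and the Ising model. Their simulations of two stationary versions of the model gave dimensions of about $1.46$ and $1.49$.

We prove that at any sufficiently coarse fixed resolution the limit is $\mathrm{SLE}_4$. The curves are the level lines of the density fluctuations, although these fluctuations have amplitude only $(\log t)^{-1/2}$. A central limit theorem alone cannot give this. At a fixed resolution nearly all blocks are unanimous, and the scales between $\ell$ and $\sqrt t$ carry non-Gaussian fluctuations of order one. There is also no spatial Markov property and no known discrete observable to work with.

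The proof has four parts.

1. A box of side $\sqrt t$ has about $\log t$ ancestors. By averaging over their positions we show that every subsequential limit is obtained from the fluctuation field by a local, monotone and symmetric random rule.
2. Any such rule which responds to a bounded shift of the field, uniformly over scales, has the level lines as its interfaces.
3. This rigidity improves the bound on the shift to a universal one, so the bound propagates from one scale to the next.
4. The induction starts at scale $\ell$, where the block sums are nearly Gaussian if $\ell$ is large.

## 2 Models

### 2.1 The voter model and its coalescent

In the voter model $(\sigma_s)_{s\ge0}$ on $\{-1,1\}^{\mathbb Z^2}$, each site copies a uniformly chosen neighbour at rate one. We always start from independent spins. Traced backwards, the lines of descent are coalescing rate-one simple random walks. We write $P_s$ for the semigroup of one walk, and $\xi^W_s$ for the set of sites occupied at time $s$ by the coalescent started from $W\subset\mathbb Z^2$. Put
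$$a_t:=\sqrt{\tfrac12\log t},\qquad \Phi^t_s(z):=a_t\,\sigma_{st}(\lfloor \sqrt t\,z\rfloor).$$

### 2.2 Interfaces at resolution $\ell$

Fix an odd integer $\ell$.

*Step 1 (Blocks).* Tile the plane by squares containing $\ell^2$ sites each, and give each square the sign of its majority.

*Step 2 (Corners).* Give the corners of the tiling signs in a chessboard pattern. Recolour the square of side $\ell/3$ around a corner with the sign of that corner, provided one of the four adjacent blocks has this sign. This only decides which pair of diagonal neighbours is connected.

The result is a *colouring*: a closed plus region and a closed minus region that cover the plane and meet along a locally finite family of disjoint polygonal curves, the *interfaces*. The plus region is increasing in the spins. Its connectivity is that of a bond percolation on the square lattice of plus corners. Reversing all spins exchanges the colours, up to a shift by one block.

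A *continuum* is a non-empty compact connected set, and continua carry the Hausdorff metric. Closed families of continua carry the Fell topology. Thus $\mathcal F_n\to\mathcal F$ means that subsequential limits of members of $\mathcal F_n$ lie in $\mathcal F$, and that every member of $\mathcal F$ is a limit of members of $\mathcal F_n$.

Let $\mathcal I^\ell_t$ be the family of continua contained in an interface of $\sigma_t$, rescaled by $t^{-1/2}$.

### 2.3 The limit field and its level lines

Let $H$ be the centred Gaussian field on $\mathbb R^2$ with covariance
$$\int_0^1\frac1{2s}\,e^{-|x-y|^2/2s}\,ds .$$
We normalize the Gaussian free field (GFF) so that its covariance behaves like $-\log|x-y|$, and put $\lambda:=\pi/2$. On a bounded open set $U$, the law of $H$ is equivalent to that of a GFF in any disc containing $\bar U$.

Let $h$ be a GFF in a disc $O$ with boundary value $\lambda$. It determines a nested $\mathrm{CLE}_4$, and the boundary value changes by $\pm2\lambda$ from one loop to the next [ASW]. The *level loops* are those at which it passes from $\lambda$ to $-\lambda$ or back. Let $\mathcal I(h)$ consist of all single points and all continua contained in a level loop.

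The members of $\mathcal I(h)$ lying in $U\Subset O$ are a function of $h|_U$, and this function does not depend on $O$. We reprove this along the way. Hence $\mathcal I(H+m)$ is defined for every constant $m$.

### 2.4 Colouring rules

A colouring defines the families $\mathcal P$ and $\mathcal M$ of continua contained in its plus and minus regions. A *configuration* $\omega=(\mathcal P,\mathcal M)$ is a Fell limit of such pairs, and its members are called *plus* and *minus continua*. Configurations form a compact space. The restriction $\omega|_U$ keeps the continua inside the open set $U$.

Two continua *cross* if any two continua sufficiently close to them intersect. The following properties pass from colourings to configurations.

- **(C1)** Let $f$ be continuous and let a plus continuum $\Gamma$ meet $\{f>b\}$. Each point of $\Gamma\cap\{f<b\}$ is joined to $\{f=b\}$ by a plus continuum in $\Gamma\cap\{f\le b\}$. If $\Gamma$ also meets $\{f<a\}$, with $a<b$, then a plus continuum in $\Gamma\cap\{a\le f\le b\}$ joins the two levels.
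- **(C2)** In a quadrilateral, a plus continuum joins one given pair of opposite sides or a minus continuum joins the other pair.
- **(C3)** A plus and a minus continuum never cross. The union of two crossing plus continua is a plus continuum.

**Definition 2.1 (Colouring rule).** A *colouring rule* $\mathcal R$ is a consistent family of kernels which give the law of $\omega|_U$ as a function of $h|_U$. It applies to every field $h$ that is locally absolutely continuous with respect to the GFF. We require:

- **(R1)** Given $h$, the restrictions of $\omega$ to open sets with disjoint closures are independent.
- **(R2)** Adding a smooth $f\ge0$ to $h$ increases $\mathcal P$ stochastically.
- **(R3)** Replacing $h$ by $-h$ exchanges $\mathcal P$ and $\mathcal M$.
- **(R4)** There is $M<\infty$ with the following property for all $z$ and all $r=2^{-j}$, $j\ge1$. If $h$ is a GFF in $B(z,4r)$ with boundary value $-M$, then a plus continuum crosses $B(z,3r)\setminus B(z,r)$ with probability at most $p_0$.

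Here $p_0>0$ is a universal constant, fixed in Lemma 4.1.

## 3 Main results

### 3.1 The interfaces on the diffusive scale

**Theorem 1 (Convergence of the interfaces).** *There is $\ell_0<\infty$ such that the following holds. Let $m\in\mathbb R$, and let the initial spins have mean $m/a_t$. If $\ell=\ell(t)\ge\ell_0$ is odd and $\ell=o(\sqrt t)$, then*
$$\mathcal L\big[(\Phi^t_1,\ \mathcal I^\ell_t)\big]\ \underset{t\to\infty}{\Longrightarrow}\ \mathcal L\big[(H+m,\ \mathcal I(H+m))\big].\tag{3.1}$$

The main case is $m=0$ with $\ell$ constant.

**Remark 3.1.** The limit is locally equivalent in law to the conformally invariant level loops of the GFF. Its curves are therefore simple and disjoint, with Hausdorff dimension $3/2$ [Be]. They are a function of $H$. So the interfaces at resolution $\ell_0$, and those formed by the boxes of side $t^{\alpha/2}$, $0<\alpha<1$, of [CG, GLW], converge jointly to the same curves.

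### 3.2 A criterion valid at every resolution

Start from spins of mean $(M/a_s)\wedge1$. Let $\pi_\ell(s,M)$ be the supremum over $z$ of the probability that, at time $s$, the minus region crosses $B(z,\frac52\sqrt s)\setminus B(z,\frac32\sqrt s)$.

**Theorem 2 (Criterion).** *There is a universal $p_1>0$ such that (3.1) holds for every fixed odd $\ell\ge1$ which satisfies $\limsup_{s\to\infty}\pi_\ell(s,M)<p_1$ for some $M$.*

**Remark 3.2.** We do not verify this condition for $\ell<\ell_0$, and $\ell_0$ is not explicit. The convergence in (3.1) concerns arcs as sets. It does not address their parametrization, nor the number of discrete strands that follow one limit curve.

### 3.3 Rigidity

**Theorem 3 (Rigidity of colouring rules).** *Let $h$ be a GFF in a disc with boundary value $\lambda$, and let $\omega$ be drawn from any colouring rule. Almost surely $\mathcal P\cap\mathcal M=\mathcal I(h)$. Moreover, whenever colourings converge to $\omega$, the families of continua contained in their interfaces converge to $\mathcal I(h)$.*

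No invariance under translations, rotations or scalings is assumed.

**Outline.** Section 4 collects facts on the GFF and first consequences of the axioms. Sections 5 and 6 prove Theorem 3. Section 7 analyses the coalescent and verifies (R1)–(R3). Section 8 proves Theorems 1 and 2, using a Gaussian crossing bound which is proved in Section 9.

**Result and Problem History.** The sizes and genealogies of mono-type boxes are treated in [CG, BCG, GLW]. Interfaces were studied numerically in [HMN, TCP]. The models of [HMN] live in a box with boundary conditions, a setting not treated here. Percolation of the voter model at a fixed time is studied in [AB]. To our knowledge no SLE limit was known for the voter model. For the discrete GFF, convergence of contour lines to $\mathrm{SLE}_4$ is due to Schramm and Sheffield [SS1, SS2], whose proof uses the Markov property of the lattice field.

Three methods are borrowed. Improving an optimal comparison constant, and counting local modifications, follow Gwynne and Miller [GM]. Section 9 adapts Muirhead's multi-scale use of the OSSS inequality [Mu]. The induction by compactness resembles that of Avellaneda and Lin [AL].

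## 4 Preliminaries

### 4.1 Notational conventions

In Sections 4–6 we fix a rule and an arbitrarily large disc that contains all domains. A *chart* is a simply connected domain together with a conformal or anticonformal map onto $\mathbb H$. We describe fields and continua by their images in $\mathbb H$, and put
$$A(r,R):=\{z\in\mathbb H: r\le|z|\le R\}.$$

The rule need not be conformally invariant, but all estimates will be uniform over charts. The laws of the field and of its level lines do not depend on the chart. By (R3), each statement on plus continua has a mirror statement on minus continua.

### 4.2 Facts on the free field

**(G1) Absolute continuity.** Adding a function of bounded Dirichlet norm changes the law of a GFF by a density of bounded $L^2$ norm. So does a bounded change of the boundary data away from the region observed. Small changes have a small effect in total variation. The restrictions to two regions are nearly independent in total variation if the Brownian loops meeting both have small mass.

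**(G2) Local sets** [SS2]. Given a local set, the field in its complement is a GFF with a harmonic mean. This mean keeps the original boundary values away from the set. If the set is determined by $h$, the configuration in the complement is obtained by applying $\mathcal R$ to this conditional field.

By (R1), the same holds given a random closed set $Z$ and an event $E$ with the following property: for each relatively compact open $V$, the continua avoiding $\bar V$ determine the event $\{Z\cap\bar V=\emptyset\}$ and, on it, the pair $(Z,E)$.

**(G3) Level lines** [SS2, WW]. For piecewise constant boundary data, a level line of height $u$ is a simple curve with boundary values $u\pm\lambda$ on its two sides. It is reversible. Up to its exit from an open set, it is determined by the field in that set. If the boundary arcs facing its two sides carry the values $u+\lambda(1+\rho_1)$ and $u-\lambda(1+\rho_2)$, with $\rho_i>-2$, it is an $\mathrm{SLE}_4(\rho_1;\rho_2)$. We call the data *matching* if $\rho_1=\rho_2=0$.

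By [Z1, Theorem 3.1], a line from $1$ to $-1$ with weight $0$ on the inner side and $\rho\ge0$ on the outer side satisfies
$$\mathbf P\{\text{it reaches radius }R\}\le CR^{-(\rho+2)^2/4}.\tag{4.1}$$

**(G4) Arc ensembles** [ASW, AS]. If the boundary value is a constant in $(b,b+2\lambda)$, there is a local set whose complementary components, the *cells*, have boundary value $b$ or $b+2\lambda$. Inside the domain it is a locally finite union of disjoint chords. Each chord is an arc of a level line of height $b+\lambda$ and borders one cell of each value.

**(G5) First passage sets** [ALS]. If the boundary data are piecewise constant and at least $b$, there is a unique local set $F_b$, connected to the boundary, such that $h$ is the sum of $b$, a positive measure on $F_b$, and independent zero boundary fields in the complementary components, the *holes*. It is determined by $h$.

If the boundary value is $b+2\lambda k$ with $k\ge1$, the holes are bounded by nested $\mathrm{CLE}_4$ loops of generation at least $k$. These loops are simple, disjoint and away from the boundary. Only finitely many loops of the nested ensemble exceed a given diameter [APP, Section 2].

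**(G6) Conditioned $\mathrm{SLE}_4$.** Condition an $\mathrm{SLE}_4$ from $1$ to $-1$ to reach radius $K$, and rescale it by $K^{-1/2}$. As $K\to\infty$ it converges locally in law to a scale-invariant pair of simple curves from $0$ to $\infty$, disjoint from each other and from $\mathbb R$ apart from their endpoints. Indeed, the distance from the driving function to the image of $-1$ is a Brownian motion, which the conditioning turns into a three-dimensional Bessel process. So one strand becomes an $\mathrm{SLE}_4(2)$, and the other is an $\mathrm{SLE}_4$ in its complement; compare [Z2].

### 4.3 Monotonicity and consequences

**Lemma 4.1 (Very negative fields).** *If $p_0$ is small enough, the following hold.*

*(a) For all $p,r_0>0$, (R4) holds with $p$ in place of $p_0$ and for all $r\le r_0$, after increasing $M$.*

*(b) For every $\beta$ there is $M_\beta$ such that, in any chart, if the mean of the field is at most $-M_\beta$ on $A(1,K)$, then a plus continuum crosses $A(1,K)$ with probability at most $CK^{-\beta}$.*

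**Proof.** Call a ball $B(z,4r)$ *bad* if a plus continuum crosses $B(z,3r)\setminus B(z,r)$. Let $S$ be the supremum on $B(z,\frac72r)$ of the absolute value of the harmonic part of the centred field in this ball. Take $n$ disjoint balls on which the mean is at most $-M-L$. The Markov property, (R1), (R2) and (R4) give
$$\mathbf P\{\text{all are bad and all have }S\le L\}\le p_0^n.\tag{4.2}$$

(a) Cover the annulus by a grid of balls whose dyadic radius is about $\varepsilon r$. A crossing yields a chain of at least $c/\varepsilon$ bad balls, a fixed fraction of them disjoint. By (4.2) and a Peierls count, such a chain with all $S\le L$ has probability at most $C\varepsilon^{-2}e^{-c/\varepsilon}$ if $p_0$ is small. Choose $\varepsilon$ small, and then $L$ so large that all balls have $S\le L$ with probability $1-p/2$.

(b) Work in the domain itself, with a Whitney family of balls with $r=\operatorname{dist}(z,\partial O)/100$. Each $S$ has bounded mean. For a deterministic $f$,
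$$S(f)^2\le C\int_{B(z,4r)}\big(|\nabla f|^2+r^{-2}f^2\big).$$
By Hardy's inequality, the sum of $S$ over $n$ disjoint balls is therefore $C\sqrt n$-Lipschitz for the Dirichlet norm. Gaussian concentration, (4.2) and (a) show that all $n$ balls are bad with probability at most $e^{-cL^2n}+(2\sqrt p)^n$, for large $L$.

A crossing that starts at height $2^{-j}$ on the inner circle gives a chain of at least $c(j+\log K)$ bad balls, with boundedly many choices for the first one. Take $p$ small and $L$ large, and sum over chains and over $j$. ∎

**Definition 4.1.** Property $\mathrm N(v)$ says the following. In every domain, for the GFF with boundary value $-v$ and for every $\delta>0$, almost surely all plus continua whose conformal image in the unit disc has diameter at least $\delta$ lie in one compact subset of the domain.

Lemma 4.1(b) with $\beta=2$ and a covering of the boundary give $\mathrm N(v_0)$ for some $v_0$.

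By (R2), $\mathrm N(v)$ extends to boundary data at most $-v$. By (G1) it holds locally along any boundary arc with such data. By (C1), a plus continuum cannot leave a complementary component of a local set through such an arc.

## 5 Level lines of negative height

We show that plus continua cannot follow a level line of negative height. Only (R1)–(R3) are used.

Fix $D>0$. In any chart, let $\eta$ be the level line from $0$ to $\infty$ for matching data of height at most $-D$. Call an arc *$\delta$-shadowed* if some plus continuum is within Hausdorff distance $\delta$ of it. Put $\Theta_\delta:=\{\operatorname{Im}z\ge2\delta,\ |z|\le1/\delta\}$.

**Lemma 5.1.** *There are $\delta,\varepsilon_0>0$, depending only on $D$, such that with probability at least $\varepsilon_0$ some arc of $\eta$ in $\Theta_\delta$ is not $\delta$-shadowed.*

**Proof.** By (R2) we may take the height to be $-D$, with the high side on the left. Let $h^0$ be a zero boundary field and let $y>1$. Let $u_1$ and $u_2$ be harmonic with boundary value $-\lambda$, except that
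$$u_1=\lambda\text{ on }(-1,0),\qquad u_1=\lambda+2D\text{ on }(y,\infty),\qquad u_2=\lambda\text{ on }(-1,0)\cup(1,\infty).$$
Then
$$h_1:=h^0+u_1-D\ \le\ h_2:=h^0+u_2+D .$$
Let $\eta_1$ be the level line of $h_1$ of height $-D$ from $0$. Let $\eta_2$ be the level line of $h_2$ of height $D$ from $\infty$.

By symmetry $\eta_2$ ends at $1$ with probability $1/2$. The curve $\eta_1$ has weights $-2$ at $-1$ and $-2-2D/\lambda$ at $y$, and it ends at one of these points. Let $X$ and $Y$ be the distances from its driving function to the images of $y$ and $-1$. By Itô's formula, $\theta=Y/(X+Y)$ is a time change of
$$d\theta=2\,dB+\frac{2D/\lambda}{1-\theta}\,ds .$$
Hence $(1-\theta)^{1+D/\lambda}$ is a martingale, and $\eta_1$ ends at $y$ with probability $1-(y/(1+y))^{1+D/\lambda}$. Fix $y$ so close to $1$ that this exceeds $1/2$.

With positive probability, therefore, $\eta_1$ joins $0$ to $y$ and $\eta_2$ joins $\infty$ to $1$. These pairs interlace, so the curves cross. Choose $c,\delta>0$ such that the following event $E$, which is determined by $h^0$, has probability at least $c$:

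- there are arcs $\alpha_i\subset\eta_i\cap\Theta_\delta$ such that any two continua $\delta$-close to them cross;
- each $\alpha_i$ is traced before $\eta_i$ enters a fixed neighbourhood of the boundary arcs not adjacent to its starting point.

On the two arcs adjacent to $0$, the field $h_1$ has the matching data of the lemma. On the two arcs adjacent to $\infty$, so does $-h_2$. Let $\varepsilon$ be the probability to be bounded below. By (G1), reversibility and (R3), each of the following has probability at most $C\sqrt\varepsilon$:

- $E$ occurs and no plus continuum of $\mathcal R(h_1)$ is $\delta$-close to $\alpha_1$;
- $E$ occurs and no minus continuum of $\mathcal R(h_2)$ is $\delta$-close to $\alpha_2$.

By (R2) the first bound also holds for $\mathcal R(h_2)$. By (C3), on $E$ one of the two continua is missing. Hence $c\le2C\sqrt\varepsilon$. ∎

**Proposition 5.1 (No shadowing).** *For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon,D)>0$ such that, with probability at least $1-\varepsilon$, no plus continuum of diameter at least $\varepsilon$ lies in $\Theta_\varepsilon$ within distance $\delta$ of $\eta$.*

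**Proof.** *Step 1 (Repeated trials).* Let $\tau_R$ be the time at which $\eta$ reaches radius $R$. Given $\eta[0,\tau_R]$, the slit domain is a chart with matching data. Apply Lemma 5.1 in it, at a scale so large that the region concerned lies outside radius $R$. This gives an event $T_R$ of conditional probability at least $\varepsilon_0$.

Fix $r$ and let $R\to\infty$. With probability tending to one, $\eta$ stays outside radius $\sqrt R$ after $\tau_R$. On that event $T_R$ depends only on the past of $\eta$ and on $(h,\omega)$ outside this radius. By (G1) and (R1), given the past of $\eta$, this part of $(h,\omega)$ is asymptotically independent of the part within radius $r$. So the conditional probability of $T_R$, given also the latter, is at least $\varepsilon_0-o(1)$ in probability.

Up to an arbitrarily small error, each $T_R$ is itself determined by a bounded piece of $\eta$ and by $\omega$ in a bounded region. All errors depend only on the law of $h$ in $\mathbb H$. Along $n$ rapidly increasing radii, therefore, some $T_R$ occurs with probability at least $1-2(1-\varepsilon_0)^n$.

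The distortions of the Loewner maps are tight, and the chart may be rescaled. We conclude that for all $s,\varepsilon'>0$ there is $\delta'>0$ such that, with probability at least $1-\varepsilon'$, some arc of $\eta[0,s]$ in $\Theta_{\delta'}$ is not $\delta'$-shadowed.

*Step 2 (All arcs).* Apply this at the capacity times $0,s,2s,\dots$ up to a large time, with $s$ small and then $\varepsilon'$ small. With probability at least $1-\varepsilon/2$, every arc of $\eta$ of diameter at least $\varepsilon/4$ in $\Theta_{\varepsilon/2}$ then contains an arc that is not $\delta''$-shadowed, for some $\delta''>0$.

The curve $\eta$ is simple. So for small $\delta$, with probability at least $1-\varepsilon/2$, a continuum as in the statement runs along a thin tube around such an arc. Cutting it by (C1) would $\delta''$-shadow every sub-arc. ∎

**Corollary 5.1.** *For piecewise constant data, almost surely no non-trivial interior arc of a level line of negative height is a plus continuum.*

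**Proof.** After a rational time at which the tip is in the interior, the line and the field near it are locally absolutely continuous with respect to the case of matching data. ∎

## 6 Rigidity of colouring rules (Proof of Theorem 3)

We lower the constant in $\mathrm N(v)$ from $v_0$ to $\lambda$, and then identify the interfaces.

### 6.1 Arms from a boundary interval

Throughout this subsection we assume $\mathrm N(v)$ for some $v\in[v_1,v_0]$, where $v_1>\lambda$ is fixed. All estimates are uniform in such $v$.

Let $I:=[-1,1]$. Say that there is an *arm to $K$* if plus continua join arbitrarily small neighbourhoods of $I$ to radius $K$. For $j\ge1$ and $0\le\varepsilon\le\lambda$, let $q^\varepsilon_j(K)$ be the supremum over charts of its probability under the data
$$-v+2\lambda j\ \text{ on }I,\qquad -v+\varepsilon\ \text{ on }\mathbb R\setminus I .$$
Put $q^\varepsilon_j(K):=1$ for $K\le2$. Fix $k\ge2$ with $2\lambda k\ge2v_0$, so that $b:=-v+2\lambda k\ge v$.

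**Lemma 6.1 (Restart).** $q_k^\varepsilon(5KK')\le q_k^\varepsilon(K)\,q_k^\varepsilon(K')$ *for $K,K'>2$.*

**Proof.** Work in the half-disc of radius $K$. Let $Z_\delta$ be the union of the strip $\{\operatorname{Im}z\le\delta\}$ and of all minus continua in the half-disc that meet it. Let $Z:=\bigcap_\delta\bar Z_\delta$.

Let $E$ be the event that for every $\delta'>0$ there is $\delta<\delta'$ such that no minus continuum joins the two bottom sides of the quadrilateral
$$\{|z|\le K,\ \operatorname{Im}z\ge\delta,\ \operatorname{dist}(z,I)\ge\delta'\}.$$
By (C3), an arm to $2K$ implies $E$. By (C2), $E$ implies an arm to $K$. The event $E$ depends only on the continua forming $Z_\delta$, for $\delta$ arbitrarily small. Together with (C1), this shows that $(Z,E)$ satisfies the condition in (G2).

The data are at most $b$. Let $F$ be the first passage set upwards to level $b$. By the mirror of $\mathrm N(v)$, minus continua from a point in a hole of $F$ stay away from the boundary of the hole. Hence $Z\subset F$. The conditional mean of $h$ given $(F,Z,E)$ is then $b$ minus a positive measure. So the harmonic mean given $(Z,E)$ is at most $b$.

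Map the unbounded component of $\mathbb H\setminus Z$ onto $\mathbb H$ with the hydrodynamic normalization. Points move by at most $3K$. The new data are at most $b$ on $[-2K,2K]$ and equal $-v+\varepsilon$ elsewhere. By (C1), an arm to $5KK'$ gives plus continua from arbitrarily near this interval to radius $2KK'$. By (R2) their conditional probability is at most $q^\varepsilon_k(K')$. ∎

**Lemma 6.2 (Lowering the data on $I$).** *For $j\ge2$ there is a random $S\ge1$, with $\mathbf ES^3<\infty$ and law depending only on $j$, such that $q^0_j(K)\le\mathbf E\,q^0_{j-1}(K/5S)$.*

**Proof.** Run the level line from $1$ to $-1$ with inner value $-v+2\lambda j$ and outer value $-v+2\lambda(j-1)$. Its outer weight is at least $2$. By (4.1) its radius $S$ has a finite third moment. Map it out as in the previous proof. ∎

The next lemma is where $v>\lambda$ is used.

**Lemma 6.3 (Gain over the boundary exponent).** $K\,q^0_1(K)\to0$ *as $K\to\infty$.*

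**Proof.** The data are matching for a level line $\gamma$ from $1$ to $-1$, of height $\lambda-v\le\lambda-v_1<0$. Let $U$ be the region between $I$ and $\gamma$. The outer region has boundary value $-v$. By $\mathrm N(v)$, the continua of an arm lie in $\bar U$ once they start close enough to $I$. So $\gamma$ must reach radius $K$, which has probability at most $C/K$.

Let $\mathbf Q$ be the law conditioned on this event. We show that the $\mathbf Q$-probability of an arm tends to zero.

Fix $\zeta>0$ and $n$. For $1\le j\le n$ put $r_j:=10^j\sqrt K$, $A_j:=A(r_j,2r_j)$ and $A_j':=A(r_j/2,4r_j)$. Let $X_j$ be the event that a plus continuum in $\bar U\cap A_j$ crosses $A_j$. An arm implies $X:=\bigcap_jX_j$.

Call $\gamma$ and its reversal, each stopped at radius $K$, the two *strands*. Let $T_j$ be the event that

1. within $A_j'$ the curve consists of the two strands, and they are $3\delta r_j$ apart;
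2. no plus continuum in $A_j$ crosses $A_j$ while staying within $\delta r_j$ of one strand.

Given one strand, the rest of $\gamma$ is a level line for matching data in the slit domain. By (G6), the uniformizing map of that domain has tight distortion near the other strand in $A_j'$, with bounds independent of $j$. So (G6) and Proposition 5.1 give $\delta=\delta(\zeta)$, independent of $n$, with $\mathbf Q(T_j)\ge1-\zeta$ for large $K$.

Given $\gamma$, let $\Delta_j$ be the set of points of $U\cap A_j$ at distance at least $\delta r_j$ from $\gamma$. Choose from a finite list a smooth $f_j\le0$, supported in $U\cap A_j'$, which equals $-M'$ within distance $\delta r_j/2$ of $\Delta_j$. Let $\mathbf Q_j$ be the law obtained by adding $f_j$ to the field, given $\gamma$.

By Lemma 4.1(a), Koebe's theorem and a union bound, we can choose $M'=M'(\zeta)$ such that, with $\mathbf Q_j$-probability at least $1-\zeta$, no plus continuum of diameter at least $\delta r_j$ meets $\Delta_j$. This event together with $T_j$ excludes $X_j$.

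The shift does not affect $X_i$ for $i\ne j$, and it makes $T_j$ more likely. By (R1) and (R2), the event $G_j:=X_j^c\cap\bigcap_{i\ne j}X_i$ therefore satisfies
$$\mathbf Q_j(G_j)\ \ge\ \mathbf Q\Big(T_j\cap\bigcap_{i\ne j}X_i\Big)-\zeta\ \ge\ \mathbf Q(X)-2\zeta .$$
The Dirichlet norm of $f_j$ is bounded in terms of $\zeta$, so $\mathbf Q_j(G_j)^2\le C(\zeta)\,\mathbf Q(G_j)$. The events $G_j$ are disjoint. Hence
$$\limsup_{K\to\infty}\mathbf Q(X)\le2\zeta+\sqrt{C(\zeta)/n}.$$
Let $n\to\infty$ and then $\zeta\to0$. ∎

**Lemma 6.4 (Raising the data off $I$).** *For fixed $K$, $q^\varepsilon_k(K)\le q^0_k(K/4)+o(1)$ as $\varepsilon\to0$.*

**Proof.** Between the endpoints of each segment $\pm[2,2K]$, run the level line with value $-v+2\lambda$ towards the segment and $-v$ towards the bulk. Stop it if it reaches distance $\delta$ from the segment.

This happens with probability $o(1)$. By (G1) it suffices to check this for constant data $-v+\varepsilon$. Then the conditional mean of $h+v$ at any point is a nonnegative martingale started at $\varepsilon$. When the line reaches distance $\delta$, its high side has harmonic measure at least $c(\delta,K)$ from some point of a fixed finite set, and the martingale at that point is at least $2\lambda c$. So the probability is $O(\varepsilon)$.

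If both lines finish, an arm cannot reach them, by $\mathrm N(v)$. It thus lies in the unbounded component of their complement. After mapping out the lines, for small $\delta$, the data are at most $b$ on $[-3,3]$, at most $-v$ on the rest of $[-\frac32K,\frac32K]$, and at most $-v+\varepsilon$ beyond. By (G1) the last $\varepsilon$ has a vanishing effect within radius $K$. ∎

### 6.2 The optimal constant

**Proposition 6.1.** *For every $v>\lambda$, $\mathrm N(v)$ holds. Moreover there are $C,c>0$ such that in any chart with boundary value at most $-v$,*
$$\mathbf P\{\text{a plus continuum crosses }A(1,K)\}\le CK^{-1-c}.\tag{6.1}$$

**Proof.** Assume $\mathrm N(v)$ with $v\in[v_1,v_0]$. Lemmas 6.3 and 6.2 and dominated convergence give $Kq^0_k(K)\to0$. By Lemma 6.4 there are $K_0$ and $\varepsilon>0$, independent of $v$, with $q_k^\varepsilon(K_0)\le1/(10K_0)$. Lemma 6.1 then gives $q^\varepsilon_k((5K_0)^n)\le(10K_0)^{-n}$. So for some $c\in(0,1]$,
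$$q_k^\varepsilon(K)\le CK^{-1-c}.\tag{6.2}$$

Now take constant data $-v+\varepsilon$, and cover a boundary segment by $O(1/r)$ intervals of length $r$. If plus continua of diameter at least $\delta$ accumulate on the segment, one of these intervals has an arm to distance $\delta/3$. By (R2) and (6.2) this has probability $O(r^c)$. Letting $r\to0$ gives $\mathrm N(v-\varepsilon)$. Finitely many such steps lead from $v_0$ to $v_1$, and $v_1>\lambda$ was arbitrary.

For (6.1), note that by (6.2) and Lemma 6.2, $q_j^0(K)\le C_jK^{-1-c}$ for all $j$, with the same $c$. Put $R:=K^\theta$, where $\theta>0$ satisfies $(1-\theta)(1+c)>1$. Raise the data on $[-R,R]$ to $-v+2\lambda j$.

For large $j$, the mirror of Lemma 4.1(b) shows that a minus continuum crosses $A(2,R/2)$ with probability at most $CK^{-2}$. If none does, (C2) gives plus continua in $A(2,R/2)$ that run from arbitrarily near one of its real sides to the other. By (C3) they turn any plus crossing of $A(1,K)$ into an arm from $[-R,R]$. This has probability at most $C_j(R/K)^{1+c}$. Decreasing $c$ gives (6.1). ∎

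**Lemma 6.5 (Thin domains).** *Fix $v>\lambda$ and $\delta>0$. Consider disjoint simply connected domains of inradius at most $s_0$, each carrying a GFF with boundary value at least $v$. The probability that one of them contains a minus continuum of diameter at least $\delta$ tends to zero, uniformly, as $s_0\to0$.*

**Proof.** Take two points of the continuum at distance $\delta$, and the hyperbolic geodesic between them. Let $z_0$ maximize the distance to the boundary on this geodesic, and let $s$ be that distance. By Koebe's theorem, the geodesic extends from $z_0$ in one direction for hyperbolic length at least $L:=c\delta/s$.

The continuum crosses the region between the two geodesics orthogonal to this piece at its ends. In a suitable chart this region is $A(1,e^L)$. Up to a bounded loss in $L$, there are at most $Ce^L$ such regions for each Whitney square containing $z_0$. All the domains together have at most $Cs^{-2}$ Whitney squares of size about $s$. By (6.1) the probability is at most $\sum Cs^{-2}e^{-c'\delta/s}$, summed over dyadic $s\le 2s_0$. ∎

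### 6.3 Identification of the interfaces

**Proposition 6.2 (Confinement).** *Let $h$ have boundary value $(2k-1)\lambda$, $k\ge1$, in a Jordan domain. Almost surely every non-trivial minus continuum lies in the closure of a hole of $F_{-\lambda}$.*

**Proof.** Fix $\kappa\in(0,\lambda)$, and first draw $\omega$ from $\mathcal R(h+\kappa)$. Explore arc ensembles of $h$ iteratively.

- In a cell of value $b\ge\lambda$, use the values $b'$ and $b'+2\lambda$, where $b':=(b-\lambda)\vee(\lambda-\kappa/2)$.
- In a cell of value $\lambda-\kappa/2$, use the values $-\lambda$ and $\lambda$.
- In a cell of value $-\lambda$, stop.

The value at a fixed point is a martingale bounded below, with steps of size at least $\kappa/2$, so it reaches $-\lambda$. By the uniqueness in (G5), the stopped cells are the holes of $F_{-\lambda}$. Call the other cells *active*. Their maximal inradius tends to zero with the generation, and in each of them $h+\kappa$ has boundary value at least $\lambda+\kappa/2$.

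Let $\Gamma$ be a non-trivial minus continuum inside an active cell. If $\Gamma$ meets an active cell of the next generation, it lies inside that cell, by Proposition 6.1. Suppose it meets none. After a step of the second kind, $\Gamma$ then lies in the closure of one stopped cell, by (G4). After a step of the first kind, it would be an arc of one chord. This chord has positive height, so the mirror of Corollary 5.1 excludes that case.

By Lemma 6.5, $\Gamma$ cannot lie inside active cells of all generations. This proves the claim for $\mathcal R(h+\kappa)$.

Given $h$, the claim defines a closed set of configurations, because only finitely many holes exceed a given diameter. As $\kappa\to0$, $\mathcal R(h+\kappa)\to\mathcal R(h)$ weakly in probability, since Cameron–Martin shifts act continuously on bounded measurable functions. The claim passes to the limit. ∎

**Proof of Theorem 3.** The outermost level loops bound the holes of $F_{-\lambda}$. Inside each, the next level loops bound the holes of the first passage set upwards to $\lambda$, and so on. Proposition 6.2 or its mirror applies inside every level loop.

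Let $\Gamma\in\mathcal P\cap\mathcal M$ be non-trivial. As a minus continuum it lies in the closure of a first generation hole $V_1$. Suppose it contains a point $x\in V_1$. Every plus continuum in $V_1$ through $x$ is trivial or lies in the closure of one fixed second generation hole $V_2\Subset V_1$. By (C1), $\Gamma\subset\bar V_2$. We repeat this argument. Since the diameters of the holes tend to zero, $\Gamma$ lies on a level loop. Thus $\mathcal P\cap\mathcal M\subset\mathcal I(h)$. This family contains every limit of interface arcs.

Conversely, no continuum of either colour has points strictly inside and strictly outside a level loop. For the colour opposite to the inner boundary value, this was just shown. For the other colour it follows from (C1) and from Proposition 6.2 in the parent hole, since distinct holes have disjoint closures.

Take an arc of a level loop and a thin quadrilateral around it, with one long side inside the loop and the other outside. If colourings converge to $\omega$, then eventually neither colour joins the long sides. So an interface runs along the quadrilateral. Letting the quadrilateral shrink, we see that the arc is a limit of interface arcs. Whole loops and single points are limits of such arcs. ∎

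## 7 Asymptotics of the coalescent

Write $N:=\log t$. The initial spins have mean $m/a_t$ unless stated otherwise. A *window* $W$ is a subset of a box of side $L\sqrt t$, and constants may depend on $L$ and $m$.

By [BG], the density of the coalescent started from $\mathbb Z^2$ satisfies $p(s)\le C\log(2+s)/s$. By [Ar, Lemma 1], two distinct sites are both occupied with probability at most $p(s)^2$. We also use three standard estimates for two independent walks:

- from $x$ and $y$, they meet by time $t$ with probability at most $\frac CN\big(1+\log_+\frac t{1+|x-y|^2}\big)$;
- from neighbouring sites, they avoid each other until time $s$ with probability asymptotic to $\pi/\log s$;
- the probabilities of meeting by time $s\ge2$, summed over the initial difference, are at most $Cs/\log s$.

### 7.1 Moments and particle numbers

**Lemma 7.1 (Fluctuations).** *(a) If $T\le t$, $1\le s\le 2t$, $\|\varphi\|_1\le A$ and $\|\varphi\|_\infty\le A/s$, then*
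$$\mathbf E\Big|\sum_x\varphi(x)\sigma_T(x)\Big|^{2k}\le C_k\Big(\frac{A^2\log(et/s)}N\Big)^k.$$

*(b) The finite-dimensional distributions of $\Phi^t$ converge to those of the solution of $\partial_s\Phi=\frac14\Delta\Phi+\sqrt\pi\,\dot W$ with $\Phi_0=m$, where $\dot W$ is space-time white noise. In particular $\Phi_1\overset d=H+m$.*

**Proof.** (a) Since $\sigma^2=1$, products of spins are dual to annihilating walks. Construct these from independent walks. Then $|\mathbf E\prod_i\sigma_T(x_i)|$ is at most a sum over partial matchings, in which each pair contributes its meeting probability and each unmatched point contributes $|m|/a_t$. Sum against $\prod_i|\varphi(x_i)|$.

(b) Linear statistics of $\Phi^t$ are terminal values of martingales with vanishing jumps, obtained by transporting the test function with $P_s$. Their brackets have density $4d_r(x)$, where $d_r(x)$ is the fraction of neighbours that disagree with $x$ at time $r$. We have $\mathbf Ed_r(x)\sim\pi/(2\log r)$.

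Let $r\ge\varepsilon t$ and $|x-y|\ge\sqrt t/N^2$. Run the dual pairs of neighbours at $x$ and $y$ for time $t/N^8$. Up to a negligible error they are independent, and each survives with probability $(1+o(1))\pi/N$. Given survival, the four walks are at mutual distances at least $\sqrt t/N^7$ with probability tending to one, and they then meet with probability $o(1)$. Hence $\mathbf E[d_r(x)d_r(y)]\sim(\pi/2N)^2$.

Closer pairs of sites form a fraction $O(N^{-4})$, and times below $\varepsilon t$ contribute $O(\varepsilon)$. So the brackets converge in probability, and the martingale central limit theorem applies. ∎

From now on let $t/(\log N)^4\le\tau\le t$, and put $\vartheta:=t/\tau$.

**Lemma 7.2 (Particle numbers).** *(a) For $r\in[\tau/2,\tau]$ and $\rho\ge0$, the expected number of particles of $\xi^W_r$ carrying a walk that travels distance at least $\rho$ by time $\tau$ is at most $C\vartheta Ne^{-c\rho/\sqrt\tau}$.*

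*(b) For $\sqrt t\le s\le\tau/2$, the expected number of particles of $\xi^W_{\tau-s}$ that meet another one before time $\tau$ is at most $C\vartheta N\sqrt{s/\tau}$.*

**Proof.** (a) Let $\rho\ge\sqrt\tau$. Split time into the intervals $[2^{-k-1}\tau,2^{-k}\tau]$, ending with an initial interval of length about one. The walk travels at least $\rho/(2(k+1)^2)$ in some interval $k$. At the start of the earliest such interval it is within distance $\rho$ of $W$. The expectation is thus at most
$$\sum_kC\,(t+\rho^2)\,\frac{2^kN}\tau\,\exp\Big(-\frac{c\,2^{k/2}\rho}{(k+1)^2\sqrt\tau}\Big),$$
which gives the claim. For smaller $\rho$, add the particles within distance $\sqrt\tau$ of $W$.

(b) The density of such particles is at most $Cp(\tau/2)^2s/\log s\le CNs/\tau^2$. Use this within distance $\rho=C\sqrt t\log(\tau/s)$ of $W$, and use (a) beyond. ∎

### 7.2 The smoothing estimate

Let $Y$ be a function of the spins in $W$ with $|Y|\le1$. For $u:\mathbb Z^2\to[-1,1]$, let $G_\tau(u)$ be the expectation of $Y(\sigma_\tau)$ when the initial spins are independent with means $u$.

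**Lemma 7.3 (Smoothing).** *Let $|u|,|u'|\le\frac12$ and $f:=u'-u$. Then*
$$|G_\tau(u')-G_\tau(u)|^2\le\tfrac43\,\mathbf E\sum_{x\in\xi^W_\tau}f(x)^2.\tag{7.1}$$
*Let $s$ be as in Lemma 7.2(b). If $u,u'$ are random, with $\mathbf Ef(x)^2\le A/N$ and $\mathbf E(P_sf(x))^2\le B/N$ for all $x$, then*
$$\mathbf E|G_\tau(u')-G_\tau(u)|^2\le C\vartheta\big(A\sqrt{s/\tau}+B\big).\tag{7.2}$$

**Proof.** Given the coalescent, $Y$ is a function of the independent spins $\sigma_x$ of the ancestors $x\in\xi^W_\tau$. Let $\partial_xY$ be half the change in $Y$ when $\sigma_x$ goes from $-1$ to $1$. At a point $\tilde u$ between $u$ and $u'$, the derivative of $G_\tau$ in direction $f$ is
$$\mathbf E\sum_xw_x\,\partial_xY=\mathbf E\Big[Y\sum_xw_x\frac{\sigma_x-\tilde u(x)}{1-\tilde u(x)^2}\Big],\qquad w_x=f(x).\tag{7.3}$$
The identity (7.3) holds for any weights $w_x$ determined by the coalescent. By orthogonality, its square is at most $\frac43\mathbf E\sum_xw_x^2$. This proves (7.1).

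Let $y_i$ be the particles at time $\tau-s$, and let $x_i$ be their final positions. Call $i$ *free* if it meets no other particle. Let $\mathcal G_i$ be generated by the coalescent up to time $\tau-s$ and by the later paths of the other particles. Until it meets one of these paths, particle $i$ is an independent walk.

If $i$ is free, $\partial_{x_i}Y$ does not depend on its path. We may therefore replace its weight by
$$w_i:=\mathbf E\big[f(x_i)\mid\mathcal G_i,\ i\text{ free}\big]$$
without changing (7.3).

Put $\pi_i:=\mathbf P\{i\text{ is not free}\mid\mathcal G_i\}$. Then $(1-\pi_i)w_i$ differs from $P_sf(y_i)$ by the integral of $f$ against a measure of mass $\pi_i$. Average over $f$, and distinguish $\pi_i\le\frac12$ from $\pi_i>\frac12$. In both cases the mean of $w_i^2$ is at most $8(B+A\pi_i)/N$. Each ancestor that is not free contributes at most $A/N$. Summing with Lemma 7.2 gives (7.2). ∎

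**Lemma 7.4 (Only the nearby coarse density matters).** *Let $\sigma=\sigma_T$ with $T\le t$, let $\chi:\mathbb Z^2\to[0,1]$, and let $\kappa\in(0,\frac14]$. Then*
$$\mathbf E\big|G_\tau(\chi\sigma)-G_\tau(P_{\kappa\tau}(\chi\sigma))\big|\le C\vartheta^2(\kappa^c+N^{-c}).\tag{7.4}$$
*If $\chi=1$ within distance $\rho$ of $W$, then*
$$\mathbf E\big|G_\tau(\sigma)-G_\tau(\chi\sigma)\big|\le C\vartheta^2(e^{-c\rho/\sqrt\tau}+N^{-c}).\tag{7.5}$$

**Proof.** Put $s_0:=t/N^4$ and $G:=G_{\tau-s_0}$. By Lemma 7.2(b), a collision occurs in the last $s_0$ units of dual time with probability at most $C\vartheta^2/N$. Hence, for every $u$,
$$|G_\tau(u)-G(P_{s_0}u)|\le C\vartheta^2/N .$$

All means used below are smoothed for time at least $s_0$. By Lemma 7.1(a), truncating them to $[-\frac12,\frac12]$ causes errors smaller than any power of $N$. So Lemma 7.3 applies to them.

For (7.4), pass from $P_{s_0}(\chi\sigma)$ to $P_{s_0+\kappa\tau}(\chi\sigma)$ in steps $f=(P_{r'}-P_r)(\chi\sigma)$, doubling $r$ at each step but the last. The time derivative of the heat kernel at time $s$ is $O(s^{-1})$ in $\ell^1$ and $O(s^{-2})$ in $\ell^\infty$. By Lemma 7.1(a) we may take
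$$A=C\log(et/r),\qquad B=C(r/s)^2\log(et/r).$$
With $s=\frac14\sqrt{r\tau}$, (7.2) bounds the mean effect of this step by
$$C\vartheta\,(r/\tau)^{1/10}.\tag{7.6}$$
Summing gives (7.4).

For (7.5), smooth the part $(1-\chi)\sigma$ in the same steps up to time $\tau$, and then remove it. At sites within distance $\rho/2$ of $W$, the relevant kernels have an extra factor $e^{-c\rho/\sqrt\tau}$ in both norms. Ancestors further away are controlled by Lemma 7.2(a). So (7.1) bounds the mean square effect of a step by $C\vartheta\log(et/r)\,e^{-c\rho/\sqrt\tau}$. Take the geometric mean of the resulting bound and (7.6), and sum. ∎

**Lemma 7.5 (Decoupling).** *Let $|Y_1|,|Y_2|\le1$ depend on windows at distance at least $d\sqrt t$. Uniformly in $Y_1,Y_2$ and $T\in[\delta t,t]$,*
$$\lim_{\delta\to0}\limsup_{t\to\infty}\mathbf E\big|\operatorname{Cov}\big(Y_1(\sigma_T),Y_2(\sigma_T)\mid\sigma_{T-\delta t}\big)\big|=0.$$

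For fixed $\delta$ the two windows do share ancestors, so a direct coupling does not suffice.

**Proof.** Put $\tau_k:=2^{-k}\delta t$ and $\rho_k:=d\sqrt t/(10k^2)$. Let $e_k$ be the supremum of the above expectation with $\tau_k$ in place of $\delta t$, for windows enlarged by $\rho_1+\dots+\rho_k$.

Split the covariance at the middle of the time interval. The first part is at most $e_{k+1}$. The second is the covariance of two conditional expectations of the form $G_{\tau_{k+1}}(\sigma)$. By (7.5) we may replace them by functions of the spins in windows enlarged by a further $\rho_{k+1}$. Hence
$$e_k\le2e_{k+1}+C(2^k/\delta)^2\Big[\exp\Big(-\frac{c\,d\,2^{k/2}}{(k+1)^2\sqrt\delta}\Big)+N^{-c}\Big].$$

Stop at the last $k$ with $\tau_k\ge t/(\log N)^4$. The windows are still $d\sqrt t/2$ apart. By Lemma 7.2(a), the two dual systems then use disjoint regions of the graphical construction, except with probability $CN^2e^{-cd(\log N)^2}$. This bounds $e_k$.

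Since $2^k\le(\log N)^4$, this term and all the terms $N^{-c}$ vanish as $t\to\infty$. The remaining series tends to zero with $\delta$. ∎

### 7.3 Subsequential limits

Let $\omega^t_\theta$ be the configuration of $\sigma_{\theta t}$ at resolution $\ell$, rescaled by $t^{-1/2}$.

**Proposition 7.1.** *Let $t_n\to\infty$ and $\ell_n=o(\sqrt{t_n})$. There are a subsequence and kernels $\mathcal R$ satisfying (R1)–(R3) such that, for all $m\in\mathbb R$ and all rational $\theta\in(0,1]$,*
$$(\Phi^{t_n}_\theta,\omega^{t_n}_\theta)\Longrightarrow(\Phi_\theta,\omega),\qquad\text{where }\omega\text{ is drawn from }\mathcal R(\Phi_\theta).$$

**Proof.** *Step 1 (Transition laws).* Let $Y$ be a continuous function of the configuration which depends only on continua in a compact subset of a bounded open set $U$. For rational $\delta$ and continuous $g$ of polynomial growth, let $\Lambda^n_\delta(g)$ be the expectation of $Y(\omega^{t_n}_\delta)$ when the initial means are $g(x/\sqrt{t_n})/a_{t_n}$, truncated to $[-\frac12,\frac12]$. By (7.1) and Lemma 7.2(a),
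$$|\Lambda^n_\delta(g)-\Lambda^n_\delta(g')|\le C\delta^{-1/2}\sup_ze^{-c|z|}\,|g(z)-g'(z)|.\tag{7.7}$$
Along a diagonal subsequence, $\Lambda^n_\delta(g)\to\Lambda_\delta(g)$ for all $Y$, $\delta$ and $g$.

*Step 2 (Conditional expectations).* Let $(\Phi,\omega)$ be a limit point of $((\Phi^{t_n}_s)_{s\le\theta},\omega_\theta^{t_n})$, with $s$ rational. By Lemma 7.1, smoothed fields converge in the norm of (7.7). By (7.4), the limit
$$\Lambda_\delta(\chi\Phi_s):=\lim_{\kappa\to0}\Lambda_\delta\big(e^{\kappa\Delta}(\chi\Phi_s)\big)$$
exists in probability, for $\chi=1$ and for smooth cutoffs $\chi$. The Markov property gives
$$\mathbf E[Y\mid\Phi_s,\ s\le\theta-\delta]=\Lambda_\delta(\Phi_{\theta-\delta}).$$
Take $\chi$ supported in $U$ and equal to one near the region on which $Y$ depends. Martingale convergence and (7.5) yield
$$\mathbf E[Y\mid\Phi]=\lim_{\delta\to0}\Lambda_\delta(\chi\Phi_{\theta-\delta})\quad\text{in probability}.\tag{7.8}$$

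*Step 3 (Only the final field matters).* Let $\Psi$ be the stationary solution of the same equation in a large disc, with zero boundary values. For small $\delta_0$, the process $(\Phi_{\theta-s}|_U)_{s\le\delta_0}$ is equivalent in law to $(\Psi_{-s}|_U)_{s\le\delta_0}$. This holds for all $\theta$ and $m$, and also after adding a smooth function. Indeed, solutions driven by the same noise differ by a function that is smooth near this set, and Girsanov's theorem applies to a cutoff of it.

So the limit (7.8) also exists for $\Psi$. By reversibility,
$$\Psi_{-\delta}=Q_\delta\Psi_0+\Psi'_\delta,$$
where $Q$ is the Dirichlet heat semigroup and $\Psi'$ is an independent solution started from zero. By Blumenthal's law the limit is a function of $\Psi_0$.

The part of $\Psi_0$ outside a fixed neighbourhood of $\operatorname{supp}\chi$ changes $\chi Q_\delta\Psi_0$ by $O(e^{-c/\delta})$. By (7.7), the limit is a function of $\Psi_0|_U$ alone. By equivalence, $\mathbf E[Y\mid\Phi]$ is this same function of $\Phi_\theta|_U$, for all $\theta$ and $m$. This defines $\mathcal R$ and identifies all limit points.

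*Step 4 (The axioms).* Lemma 7.5 and (7.8) give (R1). If $Y$ is increasing in $\mathcal P$, then $\Lambda_\delta$ is increasing, because the voter model is attractive. This gives (R2). Reversing the spins exchanges the colours up to a shift by $\ell_n/\sqrt{t_n}\to0$, which gives (R3). ∎

## 8 Induction on scales (Proof of Theorems 1 and 2)

On $B(0,\frac72)$, the field $H$ is equivalent to the zero boundary GFF in $B(0,4)$. Fix $p_1>0$ such that any $[0,1]$-valued function with mean at most $p_1$ under the first law has mean at most $p_0$ under the second.

**Lemma 8.1.** *In Proposition 7.1, suppose that there is $M$ such that, for each $r=2^{-j}$ with $j\ge1$, $\pi_{\ell_n}(r^2t_n,M)\le p_1$ for large $n$. Then $\mathcal R$ is a colouring rule.*

**Proof.** Take $\theta=r^2$ and $m=M+1$, and note that $a_{r^2t}/a_t\to1$. Under $\mathcal R(\Phi_\theta)$, a minus continuum crosses $B(z,3r)\setminus B(z,r)$ with probability at most $p_1$. The field $\Phi_\theta(z+r\,\cdot)$ has the law of $H+m$. The choice of $p_1$ and (R3) give (R4). ∎

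If $\mathcal R$ is a colouring rule, Theorem 3 shows that $\mathcal I(h)|_U=(\mathcal P\cap\mathcal M)|_U$. The left side is determined by $h$, and the conditional law of the right side depends only on $h|_U$. So both are a function of $h|_U$, as claimed in Subsection 2.3. By absolute continuity, the conclusion of Theorem 3 holds for $H+m$ in every bounded open set. With Skorokhod's representation this gives (3.1) along the subsequence.

**Proof of Theorem 2.** Lemma 8.1 applies to every sequence $t_n\to\infty$. ∎

For Theorem 1 we need the following bound. Colour the blocks of side $w$ by the sign of their average of $H+M$, using the same corner rule.

**Proposition 8.1 (Gaussian crossing bound).** *As $M\to\infty$, the probability that the minus region crosses $B(z,2.4)\setminus B(z,1.6)$ tends to zero, uniformly in $z$ and $w\in(0,1]$.*

**Proof of Theorem 1.** *Step 1 (A universal constant).* Take any colouring rule and the GFF in $B(0,4)$ with boundary value $(2k-1)\lambda$. By Proposition 6.2, a minus continuum of diameter at least one forces a nested $\mathrm{CLE}_4$ loop of that size and of generation at least $k$. By (G5) this has vanishing probability as $k\to\infty$.

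By absolute continuity we can thus fix $M=(2k-1)\lambda$ such that, *for every colouring rule*,
$$\mathbf P\{\mathcal R(H+M)\text{ has a minus continuum of diameter}\ge1\text{ in }B(0,3)\}\le p_1/2.\tag{8.1}$$
We also take $M$ so large that the probability in Proposition 8.1 is at most $p_1/2$.

*Step 2 (The first scales).* Put
$$t(\ell):=\inf\{s\ge\ell^2:\ \pi_\ell(s,M)>p_1\}.$$
If $\ell\to\infty$ and $\ell/\sqrt s\to w>0$, then by Lemma 7.1(b) the normalized block sums converge to the block averages of $H+M$. These averages are almost surely non-zero, so the colours converge too. Hence $\limsup\pi_\ell(s,M)\le p_1/2$, and therefore $t(\ell)/\ell^2\to\infty$.

*Step 3 (All scales).* Suppose that $t(\ell_n)<\infty$ along a sequence $\ell_n\to\infty$. Choose $t_n\in[t(\ell_n),t(\ell_n)+1]$ with $\pi_{\ell_n}(t_n,M)>p_1$. By periodicity, the centre of the corresponding annulus may be taken within distance $2\ell_n$ of the origin. By Step 2, $\ell_n=o(\sqrt{t_n})$.

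The definition of $t(\ell_n)$ gives the hypothesis of Lemma 8.1. So a subsequential limit $\mathcal R$ is a colouring rule. But under $\mathcal R(H+M)$, a minus continuum crosses the closed annulus with radii $\frac32$ and $\frac52$ with probability at least $p_1$. This contradicts (8.1).

Hence there is $\ell_0$ such that $\pi_\ell(s,M)\le p_1$ for all odd $\ell\ge\ell_0$ and all $s\ge\ell^2$. Lemma 8.1 now applies to every sequence $(t_n,\ell(t_n))$ in the theorem, and (3.1) follows. ∎

## 9 Proof of the crossing bound

We prove Proposition 8.1. For $w$ bounded below the claim is clear, so let $w$ be small.

*Step 1 (Finite range decomposition).* Let $q\ge0$ be smooth, radial and supported in $B(0,\frac12)$, with $\int q^2=1$. For a white noise $W$ on $\mathbb R^2\times(0,1]$, put
$$H_j(x):=\int_{\mathbb R^2\times(2^{-j-1},\,2^{-j}]}r^{-3/2}\,q\Big(\frac{x-y}r\Big)\,W(dy,dr),\qquad H':=\sum_{j\ge0}H_j.$$
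The spectral densities of $H$ and $H'$ are bounded, and both equal $2\pi|k|^{-2}$ up to rapidly decreasing terms. So the two fields have the same law after an independent smooth Gaussian field is added to each. By monotonicity it suffices to treat $H'$.

The block colouring of $H_{\ge j}:=\sum_{i\ge j}H_i$ is a self-dual bond percolation with the symmetries of the square lattice. It is positively associated, since the covariances are nonnegative. By [KT, Theorem 1], rectangles of a fixed aspect ratio are crossed by either colour with probability bounded below. Consequently annuli of a fixed shape contain circuits of either colour with probability bounded below.

*Step 2 (Interfaces rarely visit a given place).* We claim that for the colouring of $H'+m$, uniformly in $m$, $z$ and $w\le r\le R\le1$,
$$\mathbf P\{\text{an interface crosses }B(z,R)\setminus B(z,r)\}\le C(r/R)^c.\tag{9.1}$$

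Consider the annuli $A_j:=B(z,10\cdot2^{-j})\setminus B(z,5\cdot2^{-j})$, for $j\in5\mathbb N$ with $2^{-j}\ge10w$, which lie between the two radii. Let $n$ be their number.

The oscillation of $H_{<j}:=H'-H_{\ge j}$ on $B(z,11\cdot2^{-j})$ is at most $C\sum_{i<j}2^{i-j}\Xi_i$, where the $\Xi_i$ are i.i.d. with Gaussian tails. For large $L$, it is therefore at most $L$ for at least half of the $j$, except with probability $e^{-n}$.

By Step 1 and a Cameron–Martin shift, $A_j$ contains a plus circuit for $H_{\ge j}-L$ with probability at least $c(L)$. The same holds for a minus circuit for $H_{\ge j}+L$. These events use noise of level at least $j$, at distance between $4\cdot2^{-j}$ and $11\cdot2^{-j}$ from $z$. They are thus independent for different $j$, and independent of all the restrictions $H_{<i}|_{B(z,11\cdot2^{-i})}$ with $i\in5\mathbb N$.

Condition on these restrictions, and choose the colour at scale $j$ by the sign of $H_{<j}(z)+m$. Each scale with small oscillation then contains a monochromatic circuit, independently, with probability at least $c(L)$. Such a circuit blocks interfaces, which proves (9.1).

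*Step 3 (Influences).* Fix a rectangle. Let $\mathcal E$ be the event that the plus region crosses it from left to right, and let $\phi(m)$ be its probability for $H'+m$.

Let $J$ be minimal with $2^{-J}\le w$. For $j<J$, split the noise of $H_j$ into *pieces* indexed by squares of side $2^{-j}$. Split the noise of $H_{\ge J}$ in the same way, by squares of side $2^{-J}$. The event $\mathcal E$ depends on finitely many independent pieces.

A piece $e$ of level $j$ affects only the blocks within distance $C2^{-j}$ of it. Changing its noise by norm $\varepsilon$ changes their averages by at most $C\varepsilon$. Let $p_e$ be the probability of $\mathcal E$ given the other pieces. Let $\partial_e\phi$ be the derivative of $\mathbf P(\mathcal E)$ when the averages of these blocks are raised together. The Gaussian isoperimetric inequality gives
$$\mathbf E[p_e(1-p_e)]\le C\,\partial_e\phi .$$
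Each block is near boundedly many pieces of a given level. Hence, for every $j\le J$,
$$\sum_{e\text{ of level }j}\mathbf E[p_e(1-p_e)]\le C\phi'(m).\tag{9.2}$$

*Step 4 (Exploration).* Choose uniformly a horizontal and a vertical line through the rectangle. Examine the blocks along them, and follow each interface that meets them until it closes or leaves the rectangle.

This determines $\mathcal E$. Indeed, any left–right plus crossing or top–bottom minus crossing meets the lines, and so avoids the regions cut off by unexplored interfaces. Exactly one of these two kinds of crossing exists, and it survives if those regions are given the colour that surrounds them.

By (9.1) and averaging over the lines, a piece of level $j$ is revealed with probability at most $C2^{-cj}$. The OSSS inequality [OSSS] bounds the variance of $\mathbf 1_{\mathcal E}$ by the sum over pieces of the revealment times the resampling influence $2\mathbf E[p_e(1-p_e)]$. With (9.2) this gives
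$$\phi(1-\phi)\le C\sum_j2^{-cj}\,\phi'\le C\phi',$$
with $C$ independent of $w$ and $m$.

Since $\phi(0)\ge c$ by Step 1, we get $\phi(M)\ge1-Ce^{-cM}$. Crossings of finitely many rectangles form a plus circuit in the annulus, and the proposition follows. ∎
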